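\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\title{Infinitely iterated random walks in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iterating the Kesten--Spitzer construction produces self-similar processes whose exponents tend to $2/3$. Guillotin-Plantard, P\`ene and Watbled ask whether some process is invariant under this construction, and whether the iterates converge to it. We construct an invariant process and show that every invariant process has exponent $2/3$. If an arbitrarily small Brownian or $3/2$-stable noise is added at each step, we prove that the fixed point is unique and attracts every initial process exponentially fast. Convergence without noise remains open. We also show that the nearest neighbour walk of infinite order has mean square displacement of exact order $t^{4/3}$. When long jumps are allowed, we obtain its scaling limit, and that of circular Manhattan-type lattices of diverging dimension.
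\end{abstract}

\maketitle
\tableofcontents

\section{Model and main results}

We consider a lattice in which the lines of each direction are oriented according to the value of the preceding coordinate. Let $(\xi_j(a))_{j,a}$, $a\in\Z$, be Rademacher random variables, $(N_j)_j$ Poisson processes of rate one, and $(s_j)_j$ symmetric continuous time random walks on $\Z$ with $\E[e^{i\theta s_j(t)}]=e^{-t\psi(\theta)}$. All of these are independent. The coordinates of the particle satisfy
\begin{equation}\label{walk}
x_{j+1}(t)=\int_{(0,t]}\xi_j(x_j(u-))\dd N_{j+1}(u)+s_{j+1}(t).
\end{equation}
Unless stated otherwise,
\[
\psi=\eps\, r^{3/2},\qquad r(\theta):=|2\sin(\theta/2)|,\qquad \eps\in[0,1].
\]
For $\eps=0$ the particle only makes nearest neighbour steps along the orientations. For $\eps>0$ it also makes jumps of length $a$ at a rate of order $\eps a^{-5/2}$. We study two choices of the index set.
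\begin{itemize}
\item For $j\in\Z$ we obtain the \emph{walk of infinite order}. Level $j-m$ can influence $x_j$ before time $t$ only if $N_{j-m+1},\dots,N_j$ ring in this order before $t$. This has probability at most $t^m/m!$, so \eqref{walk} has a unique solution. All coordinates have the same law, and we write $x=x_0$.
\item For $j\in\Z/d\Z$ we obtain the \emph{circular lattice} of dimension $d$. The case $d=2$, $\eps=0$ is the randomly oriented Manhattan lattice.
\end{itemize}

\noindent{\bf The iteration in continuous space.}
Call a c\`adl\`ag process $X$ with $X_0=0$ \emph{admissible} if, almost surely, its occupation measure on each interval $[0,t]$ has a density $L^X_t\in L^2(\R)$. For such a process set
\[
\Phi(X)_t:=\int_\R L^X_t(a)\dd W(a),
\]
where $W$ is a two-sided Brownian motion independent of $X$. Each application of $\Phi$ uses a new $W$. Put $\Xi^{(0)}_t=t$ and $\Xi^{(p+1)}=\Phi(\Xi^{(p)})$. Then $\Xi^{(1)}$ is a Brownian motion, $\Xi^{(2)}$ is the process of Kesten and Spitzer \cite{KS}, and $\Xi^{(3)}$ is the scaling limit found by Guillotin-Plantard, P\`ene and Watbled \cite{GPW}. By \cite[Theorem 5.2]{GPW}, every $\Xi^{(p)}$ is admissible, has stationary increments, and is self-similar with exponent $\alpha_p=\frac23+\frac13(-\frac12)^p$.

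Conjecture 5.1 of \cite{GPW} ends with two questions, prompted by a referee. Is there an admissible process such that
\begin{equation}\label{fix}
\Xi\overset{(d)}{=}\Phi(\Xi)\,?
\end{equation}
Does $\Xi^{(p)}$ converge to such a process? Our first result answers the first question. Tightness and convergence in distribution refer to the $J_1$ topology, and ``f.d.d.'' stands for finite dimensional distributions.

\begin{thm}\label{T1}
\begin{itemize}
\item[(i)] The sequence $(\Xi^{(p)})_p$ is tight. Every limit point of $\frac1n\sum_{p=1}^n{\rm law}(\Xi^{(p)})$ is the law of a continuous solution of \eqref{fix} which is $2/3$-self-similar and has stationary increments.
\item[(ii)] There are universal constants $c,C>0$ such that every solution of \eqref{fix} satisfies
\[
c|t-s|^{4/3}\le \E[(\Xi_t-\Xi_s)^2]\le C|t-s|^{4/3}\qquad(s,t\ge0).
\]
\end{itemize}
\end{thm}

\noindent{\bf Convergence of the iteration.}
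Fix $\gamma\in[3/2,2]$ and let $S$ be a L\'evy process with $\E[e^{i\theta S_t}]=e^{-t|\theta|^\gamma}$. Set
\[
\Phi_\eps(X):=\Phi(X)+\eps^{1/\gamma}S,
\]
with a new independent $S$ at each application. For $\gamma=2$ the added term is a molecular diffusion, as in the model of Matheron and de Marsily \cite{MdM}. For $\gamma=3/2$ it is $2/3$-self-similar, so that it stays small compared with the first term at every scale when $\eps$ is small. The following is our main result.

\begin{thm}\label{T2}
Let $\gamma\in[3/2,2]$ and $\eps\in(0,1]$.
\begin{itemize}
\item[(i)] There is an admissible process $\Xi_\eps$, unique in law, such that $\Xi_\eps\overset{(d)}{=}\Phi_\eps(\Xi_\eps)$. It has stationary increments, and it is $2/3$-self-similar if $\gamma=3/2$.
\item[(ii)] For every admissible $X$, the iterates $X^{(p)}:=\Phi_\eps^{\,p}(X)$ converge in distribution to $\Xi_\eps$. Moreover, for all $p\ge4$, $m\ge1$, $\theta_1,\dots,\theta_m\in\R$ and $t_1,\dots,t_m\in[0,T]$,
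\begin{equation}\label{rate}
\left|\E\, e^{i\sum_b\theta_bX^{(p)}(t_b)}-\E\, e^{i\sum_b\theta_b\Xi_\eps(t_b)}\right|\le 2e^{T}(1+\eps)^{-(p-3)/4}.
\end{equation}
The factor $e^T$ can be omitted if $\gamma=3/2$.
\item[(iii)] Let $\gamma=3/2$. As $\eps\to0$, the family $(\Xi_\eps)$ is tight and each limit point $\Xi$ is a $2/3$-self-similar solution of \eqref{fix}. For each such $\Xi$ there is a sequence $\eps(p)\to0$ such that $\Phi_{\eps(p)}^{\,p}(X)$ converges in distribution to $\Xi$ for every admissible $X$.
\end{itemize}
\end{thm}

This answers the second question under an arbitrarily small perturbation only. We prove neither the convergence of the unperturbed sequence $\Xi^{(p)}$ nor uniqueness for \eqref{fix}.

\medskip\noindent{\bf Scaling limits of the walks.}
Set $X^n_t:=n^{-2/3}x(nt)$, where $x$ is a coordinate of the walk of infinite order.

\begin{thm}\label{T3}
\begin{itemize}
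\item[(i)] Let $\eps=0$. There are $c,C>0$ such that
\[
ct^{4/3}\le\E[x(t)^2]\le Ct^{4/3}\qquad(t\ge1).
\]
The sequence $(X^n)$ is tight and each limit point solves \eqref{fix}. If $d_n/n^{1/4}\to\infty$, a rescaled coordinate of the circular lattice of dimension $d_n$ has the same limit points in the sense of f.d.d.
\item[(ii)] Let $\eps\in(0,1]$. Then $X^n$ converges in distribution to $\Xi_\eps$, with $\gamma=3/2$. The same holds for a rescaled coordinate of the circular lattice of dimension $d_n$, for any sequence $d_n\to\infty$.
\end{itemize}
\end{thm}

\noindent{\bf Earlier work.}
The limit theorems of \cite{KS,GPW} concern a fixed number of iterations. Infinite compositions of independent Brownian motions or stable processes were studied by Curien and Konstantopoulos \cite{CK} and by Casse and Marckert \cite{CM}. In those models the finite dimensional marginals form Markov chains. This fails here, since even $\Phi(X)_1$ depends on the whole path of $X$ on $[0,1]$.

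The exponent $2/3$ was predicted by Redner \cite{Redner} for the planar Manhattan lattice. For that model, Ledger, T\'oth and Valk\'o \cite{LTV} proved superdiffusive bounds, and Bou-Rabee and Peres \cite{BP} proved transience. Armstrong, Bou-Rabee and Kuusi \cite{ABK} obtained the predicted exponent for self-similar incompressible flows in a perturbative regime close to diffusive behaviour. Theorem \ref{T2} holds at arbitrarily strong coupling, which here corresponds to small $\eps$.

\medskip\noindent{\bf Outline of the article.}
Section \ref{cont} gives a criterion for passing to the limit in $\Phi$. In Section \ref{apriori} we show that two applications of $\Phi$ replace the self-intersection local time by at most its fourth root, in conditional mean, and we deduce Theorem \ref{T1}.

Section \ref{memory} contains the main argument. We decompose a solution of the backward equation according to the lowest scenery on which it depends. Energy is exchanged only between consecutive components, and this flux is bounded by the dissipation in those two components. The memory of the lowest level is therefore lost at a geometric rate, uniformly in time.

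Section \ref{conv} proves Theorem \ref{T2} and Theorem \ref{T3}(ii). Section \ref{nn} proves Theorem \ref{T3}(i), and Section \ref{open} states what remains open.

\section{A continuity result}\label{cont}

For a path $X$ and a bounded interval $I$, let $R(I)$ be the diameter of $X(I)$, and set
\[
\widehat L_I(q):=\int_Ie^{iqX_s}\dd s,\qquad V(I):=\frac1{2\pi}\int_\R|\widehat L_I(q)|^2\dd q,\qquad \widehat L_t:=\widehat L_{[0,t]}.
\]
The quantity $V(I)$ is finite if and only if the occupation measure on $I$ has a square integrable density $L_I$, and then $V(I)=\|L_I\|_2^2$.

Given $X$, the process $\Phi(X)$ is centered Gaussian, and its increments over $I$ and $J$ have covariance $\langle L_I,L_J\rangle$. This covariance depends only on the increments of $X$. It follows that $\Phi$ preserves stationarity of increments and $2/3$-self-similarity.

\begin{lem}\label{Lcont}
Let $X^n$ and $X$ be c\`adl\`ag processes starting from $0$, with $X^n\to X$ in f.d.d. Assume that one of the following holds:
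\begin{itemize}
\item[(a)] $X^n$ is admissible, $K_n=\infty$ and $Y^n=\Phi(X^n)$;
\item[(b)] $X^n_t=n^{-2/3}y^n(nt)$ with $y^n$ integer valued, $K_n=\pi n^{2/3}$ and
\[
Y^n_t=n^{-2/3}\int_{(0,nt]}\xi(y^n(u-))\dd N(u),
\]
where the Rademacher scenery $\xi$, the Poisson process $N$ and $y^n$ are independent.
\end{itemize}
Assume also that, for every $t$, the transforms $\widehat L^n_t$ of $X^n$ satisfy
\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{n\to\infty}\ \E\int_{K\le|q|\le K_n}|\widehat L^n_t(q)|^2\dd q=0.
\end{equation}
Then $X$ is admissible and $Y^n\to\Phi(X)$ in f.d.d.
\end{lem}

\begin{proof}
Set $\Gamma^n_K(s,t):=\frac1{2\pi}\int_{|q|\le K}\widehat L^n_s\overline{\widehat L^n_t}\dd q$. For fixed $K$ these real random variables are bounded. Their mixed moments are integrals, over bounded domains, of finite dimensional characteristic functions of $X^n$. Hence they converge jointly in law to the corresponding variables for $X$.

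By Fatou's lemma and \eqref{tail}, $\E\int_{|q|\ge K}|\widehat L_t|^2\dd q\to0$ as $K\to\infty$, so $X$ is admissible. By \eqref{tail} again, the variables $\Gamma^n_{K_n}(s,t)$ converge jointly in law to $\langle L^X_s,L^X_t\rangle$. In case (a) this is the conclusion.

In case (b), let $\ell_t(a)$ be the time spent by $y^n$ at $a$ before time $t$. We have
\[
Y^n_t=n^{-2/3}\sum_a\xi(a)\ell_{nt}(a)+M^n_t,
\]
where $M^n$ is a martingale with $\E[(M^n_t)^2]=tn^{-1/3}$. By Parseval's identity, the conditional covariance of the first term given $y^n$ is $\Gamma^n_{K_n}$. Fourier inversion and the Cauchy--Schwarz inequality give
\[
n^{-2/3}\max_a\ell_{nt}(a)\le\frac{n^{-1/3}}{2\pi}\int_{|q|\le K_n}|\widehat L^n_t|\dd q\le Ktn^{-1/3}+\Big(\int_{K\le|q|\le K_n}|\widehat L^n_t|^2\dd q\Big)^{1/2}.
\]
So this maximum tends to $0$ in probability. The conditional characteristic function of the first term has the form $\prod_a\cos c_a$, where $\sum_ac_a^2$ converges in law and $\max_a|c_a|\to0$ in probability. It is therefore $\exp(-\frac12\sum_ac_a^2)+o(1)$ in probability, which concludes the proof.
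\end{proof}

We will use the following standard tightness criterion. Suppose that $Y^n$ is continuous, $Y^n_0=0$, and $\E[(Y^n_t-Y^n_s)^2]\le C|t-s|^b$ on compact sets for some $b>1$, uniformly in $n$. Suppose that $S^n$ converges in distribution to a L\'evy process, possibly zero. Then $(Y^n+S^n)$ is tight, and its limit points have no fixed time of discontinuity.

\section{A priori estimates and existence of the fixed point}\label{apriori}

In this section $\gamma=3/2$ and $\eps\in[0,1]$, with $\Phi_0=\Phi$. All constants are universal. Since local times are nonnegative, $V$ is superadditive over disjoint intervals. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|I|^2\le R(I)V(I),
\end{equation}
an observation already used in \cite{GPW}.

Let $X^{(0)}$ be admissible and $X^{(1)}=\Phi_\eps(X^{(0)})$. We write $V_j$, $R_j$, $\widehat L^{(j)}$ for the quantities attached to $X^{(j)}$, and we set
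\[
U(I):=V_0(I)+(\eps|I|)^{4/3}.
\]
This function of $I$ is also superadditive. We claim that
\begin{equation}\label{range}
\E[R_1(I)\mid X^{(0)}]\le C\,U(I)^{1/2}.
\end{equation}
Recall Dudley's bound \cite[Chapter 11]{LT}. A centered process with sub-Gaussian increments for a pseudo-metric has expected oscillation at most $C\int_0^\infty\sqrt{\log\mathcal N(\delta)}\dd\delta$, where $\mathcal N$ denotes the covering numbers, and it has a continuous version if this integral is finite.

Let $a$ be the left end of $I$. The function $A_t:=V_0([a,t])$ is continuous, and $V_0([s,t])\le A_t-A_s$ for $a\le s\le t$. Given $X^{(0)}$, the covering numbers of $I$ for $\Phi(X^{(0)})$ are thus at most $1+V_0(I)/\delta^2$. Hence $\Phi(X^{(0)})$ has a continuous version, with expected oscillation at most $CV_0(I)^{1/2}$ on $I$. By scaling, the noise contributes at most $C(\eps|I|)^{2/3}$. This proves \eqref{range}.

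\begin{prop}\label{Lyap}
Assume that $X^{(0)}$ and $X^{(1)}$ are admissible, and let $X^{(2)}=\Phi_\eps(X^{(1)})$. Then
\begin{align}
\E[V_2(I)\mid X^{(0)}]&\le C_0|I|\,U(I)^{1/4},\label{L1}\\
\E[|\widehat L^{(2)}_I(q)|^2\mid X^{(0)}]&\le C_0|q|^{-6/5}|I|^{4/5}U(I)^{3/10}.\label{L2}
\end{align}
\end{prop}

\begin{proof}
Let $b\in\{1/2,3/5\}$ and $h\le|I|$. Below, $s$ ranges over the points such that $[s,s+h]\subset I$. By \eqref{CS}, \eqref{range} and Jensen's inequality,
\[
\E[V_1([s,s+h])^{-b}\mid X^{(0)}]\le Ch^{-2b}\,U([s,s+h])^{b/2}.
\]
Grouping the values of $s$ modulo $h$ and using superadditivity, we get $\int U([s,s+h])\dd s\le hU(I)$. H\"older's inequality then gives
\[
\int U([s,s+h])^{b/2}\dd s\le|I|^{1-b/2}(hU(I))^{b/2}.
\]
Since $3b/2<1$, we can integrate over $h$ and obtain
\begin{equation}\label{neg}
\iint_{s<t,\ s,t\in I}\E[V_1([s,t])^{-b}\mid X^{(0)}]\dd s\dd t\le C|I|^{2-2b}U(I)^{b/2}.
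\end{equation}
Now $\Phi(X^{(1)})$ is Gaussian given $X^{(1)}$, and the noise has a characteristic function with values in $(0,1]$. Therefore
\[
\E[|\widehat L^{(2)}_I(q)|^2\mid X^{(0)},X^{(1)}]\le2\iint_{s<t,\ s,t\in I}e^{-q^2V_1([s,t])/2}\dd s\dd t.
\]
Integrating in $q$ and using \eqref{neg} with $b=1/2$ gives \eqref{L1}. Using $e^{-u}\le u^{-3/5}$ and \eqref{neg} with $b=3/5$ gives \eqref{L2}.
\end{proof}

\begin{cor}\label{Cfix}
Every admissible $X$ with $X\overset{(d)}{=}\Phi_\eps(X)$ satisfies $\E[V(I)]\le C|I|^{4/3}$.
\end{cor}

\begin{proof}
Run the iteration from $X^{(0)}=X$ and set $m_k:=|I|^{-4/3}\E[V_{2k}(I)\mid X^{(0)}]$. Then $m_0<\infty$ almost surely. By \eqref{L1} and Jensen's inequality,
\begin{equation}\label{rec}
m_{k+1}\le C_0(m_k+1)^{1/4}.
\end{equation}
Hence $\limsup_km_k\le C$ almost surely. For every $A>0$ and every $k$,
\[
\E[(|I|^{-4/3}V(I))\wedge A]\le\E[m_k\wedge A].
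\]
Let $k\to\infty$ and then $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Let $v_p$ be the expectation of $V([0,1])$ for $\Xi^{(p)}$. The numbers $v_0$ and $v_1$ are finite, and \eqref{L1} gives $v_{p+2}\le C_0v_p^{1/4}$. So $(v_p)$ is bounded. For $p\ge2$,
\[
\E[(\Xi^{(p)}_t-\Xi^{(p)}_s)^2]=v_{p-1}|t-s|^{2\alpha_p}\quad\text{with}\quad 2\alpha_p\ge5/4.
\]
This gives tightness, with continuous limit points.

By \eqref{L2} and self-similarity, $\E|\widehat L^{(p)}_t(q)|^2\le C_t|q|^{-6/5}$ uniformly in $p\ge2$. Thus the averages $\mu_n:=\frac1n\sum_{p=2}^{n+1}{\rm law}(\Xi^{(p)})$ satisfy \eqref{tail}. They have the same limit points as the averages in the statement. The image of $\mu_n$ under $\Phi$ differs from $\mu_n$ by at most $2/n$ in total variation. By Lemma \ref{Lcont}, each limit point solves \eqref{fix}.

Stationarity of the increments passes to the limit. So does self-similarity, with exponent $2/3$, because $c^{-2/3}\Xi^{(p)}_{c\,\cdot}$ has the law of $c^{\alpha_p-2/3}\Xi^{(p)}$ and $\alpha_p\to2/3$.

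(ii) For a solution and $I=[s,t]$ we have $\E[(\Xi_t-\Xi_s)^2]=\E[V(I)]$. The upper bound is Corollary \ref{Cfix}. By \eqref{CS}, Jensen's inequality and \eqref{range},
\[
\E[V(I)]\ge|I|^2/\E[R(I)]\ge c|I|^2\,\E[V(I)]^{-1/2},
\]
which gives the lower bound.
\end{proof}

\section{Loss of memory}\label{memory}

Fix $p\ge4$ and consider the equations \eqref{walk} for $j=1,\dots,p-1$. In this section $\psi$ is the exponent of an arbitrary symmetric random walk on $\Z$ with finite jump rate. We close the system with one of the following \emph{boundary conditions}.
\begin{itemize}
\item[(B1)] $x_1=z+s_1$. Here $z$ is any integer valued c\`adl\`ag process with $z(0)=0$, independent of $(\xi_j,N_{j+1})_{1\le j<p}$ and $(s_j)_{1\le j\le p}$.
\item[(B2)] $x_1=x_p$. This is the circular lattice of dimension $p-1$.
\end{itemize}
Any $p$ consecutive coordinates of the walk of infinite order form a system of type (B1). Put $\sigma(\theta):=1-\cos\theta+\psi(\theta)$.

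\begin{prop}\label{Pmem}
Assume that $\kappa>0$ and $\lambda\ge0$ satisfy
\begin{equation}\label{hyp}
\kappa\, r(\theta)^{3/2}\le\lambda+\sigma(\theta)\qquad\text{for all }\theta.
\end{equation}
Let $x_p$ and $\widetilde x_p$ correspond to any two boundary conditions. Then, for all $\theta_1,\dots,\theta_m\in\R$ and $t_1,\dots,t_m\in[0,T]$,
\[
\left|\E\,e^{i\sum_b\theta_bx_p(t_b)}-\E\,e^{i\sum_b\theta_b\widetilde x_p(t_b)}\right|\le2e^{\lambda T}(1+\kappa)^{-(p-3)/4}.
\]
\end{prop}

Let $H$ be the space of complex square integrable functions of $(\xi_1,\dots,\xi_{p-1})$. For $j<p$, the shift of the scenery $\xi_j$ defines a unitary operator $T_j=e^{i\Theta_j}$ on $H$, with $\Theta_j$ self-adjoint and of spectrum in $[-\pi,\pi]$. These operators commute.

For $1\le j\le p$, let $E_j$ be the conditional expectation given $\xi_j,\dots,\xi_{p-1}$, so that $E_p$ is the expectation. The projection $E_j$ commutes with every shift, and with multiplication by $\xi_l(0)$ for $l\ge j$. Moreover,
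\begin{equation}\label{proj}
E_jT_l=T_lE_j=E_j\qquad\text{for }l<j.
\end{equation}
Write $\Delta_j:=r(\Theta_j)^{3/2}$.

The next lemma bounds the flux of energy between two levels. It is an $H_{-1}$ estimate, of the kind used in sector conditions \cite{KLO}, and it plays the role of the flux estimate of Constantin, E and Titi \cite{CET}. The point is that $h$ does not depend on the scenery that multiplies it, while $f$ is arbitrary.

\begin{lem}\label{Lflux}
For $2\le j\le p-1$, $f\in H$ and $h\in E_jH$,
\[
\left|\langle f,\xi_{j-1}(0)\sin(\Theta_j)h\rangle\right|^2\le\tfrac32\,\langle f,(\Delta_{j-1}+\Delta_j)f\rangle\,\langle h,\Delta_jh\rangle.
\]
\end{lem}

\begin{proof}
Since $h$ is independent of $\xi_{j-1}$, we have, for $a,b\in\Z$,
\[
\langle T_{j-1}^aT_j^b\,\xi_{j-1}(0)h,\ \xi_{j-1}(0)h\rangle=\mathbf 1_{\{a=0\}}\langle T_j^bh,h\rangle.
\]
So the joint spectral measure of $(\Theta_{j-1},\Theta_j)$ at the vector $\xi_{j-1}(0)h$ is $\frac{{\rm d}\theta}{2\pi}\otimes\nu_h({\rm d}\theta')$, where $\nu_h$ is the spectral measure of $\Theta_j$ at $h$. By the Cauchy--Schwarz inequality, the left hand side of the lemma is at most
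\[
\langle f,(\Delta_{j-1}+\Delta_j)f\rangle\int\nu_h({\rm d}\theta')\,\sin^2\theta'\int_{-\pi}^{\pi}\frac{{\rm d}\theta/2\pi}{r(\theta)^{3/2}+r(\theta')^{3/2}}.
\]
We have $r(\theta)\ge2|\theta|/\pi$ and $\int_\R(1+|u|^{3/2})^{-1}\dd u\le6$. Hence, for $\theta'\neq0$, the inner integral is at most $\frac32r(\theta')^{-1/2}$. We conclude using $\sin^2\theta'\le r(\theta')^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmem}]
By conditioning, we may assume that $z$ is deterministic in case (B1). Set $k(t):=\sum_{b:\,t_b\ge t}\theta_b$, so that $\sum_b\theta_bx_p(t_b)=\int_{(0,T]}k\dd x_p$.

\medskip\noindent\emph{Step 1: the backward equation.}
The environment seen from the particle, $\omega(t):=(\xi_j(x_j(t)+\cdot))_{j<p}$, is a Markov process. Define $u_t\in H$ by
\[
u_t(\omega):=e^{-\lambda(T-t)}\,\E\Big[\exp\Big(i\int_{(t,T]}k\dd x_p\Big)\,\Big|\,\omega(t)=\omega\Big].
\]
Then $u_T=1$, and $e^{\lambda T}E_pu_0$ is the characteristic function in the statement.

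Put $\Theta_p:=k(t)$ in case (B1) and $\Theta_p:=k(t)+\Theta_1$ in case (B2). The oriented jumps of $x_{j+1}$ contribute to the generator the term
\[
e^{i\xi_j(0)\Theta_{j+1}}-1=A_j-(1-\cos\Theta_{j+1}),\qquad A_j:=i\,\xi_j(0)\sin\Theta_{j+1}.
\]
The operator $A_j$ is skew-adjoint, because its two factors commute. Therefore
\begin{equation}\label{back}
-\frac{{\rm d}u_t}{{\rm d}t}=\Big(\sum_{j=1}^{p-1}A_j-\mathcal S_t\Big)u_t,\qquad
\mathcal S_t:=\lambda+\sum_{j=2}^p\sigma(\Theta_j)+\psi(\Theta_1)\mathbf 1_{\rm(B1)}.
\end{equation}
In case (B1) this holds between the jumps of $z$, and at a jump time $u_{t-}=T_1^{z(t)-z(t-)}u_t$. All these operators are bounded. The jumps preserve the norm, so
\begin{equation}\label{energy}
\tfrac12\|u_0\|^2+\int_0^T\langle u_t,\mathcal S_tu_t\rangle\dd t=\tfrac12.
\end{equation}

\noindent\emph{Step 2: projections.}
The nonnegative operator $\mathcal S_t$ commutes with every $E_j$. By \eqref{proj}, the restrictions of $\mathcal S_t$ and of $A_2,\dots,A_{p-1}$ to $E_2H$ do not depend on the boundary condition, and the jumps of $z$ do not affect $E_2u_t$. For a function $w:[0,T]\to E_2H$ set
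\[
G(w):=\tfrac12\|w_0\|^2+\int_0^T\langle w_t,\mathcal S_tw_t\rangle\dd t.
\]
Let $u$ and $\widetilde u$ correspond to the two boundary conditions, and put
\[
w:=E_2(u-\widetilde u),\qquad G_j:=G(E_jw),\qquad w^{j}:=(E_j-E_{j+1})w.
\]
Then $w_T=0$, and $G_2\le2$ by \eqref{energy}. By orthogonality,
\[
G_j-G_{j+1}=G(w^j)\ge0\qquad(2\le j\le p-1).
\]

Fix $3\le j\le p-1$ and apply $E_j$ to \eqref{back}. For $l\le j-2$, \eqref{proj} gives $E_jA_l=iE_j\sin(\Theta_{l+1})\xi_l(0)=0$. For $l\ge j$, $A_l$ commutes with $E_j$. Finally $E_jA_{j-1}=E_jA_{j-1}E_2$. Thus
\[
-\frac{\rm d}{{\rm d}t}E_jw_t=\Big(\sum_{l\ge j}A_l-\mathcal S_t\Big)E_jw_t+E_jA_{j-1}w_t.
\]
Take the scalar product with $E_jw_t$ and integrate in time. Since the $A_l$ are skew-adjoint and $w_T=0$, we obtain
\[
G_j=-{\rm Re}\int_0^T\langle w_t,A_{j-1}E_jw_t\rangle\dd t.
\]
By \eqref{proj}, $\sin\Theta_j$ vanishes on $E_{j+1}H$, so $A_{j-1}E_jw=A_{j-1}w^j$. This vector is the centered variable $\xi_{j-1}(0)$ times an element of $E_jH$, so it belongs to $(E_{j-1}-E_j)H$. Consequently
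\begin{equation}\label{fluxid}
G_j=-{\rm Re}\int_0^T\langle w^{j-1}_t,A_{j-1}w^j_t\rangle\dd t.
\end{equation}

\noindent\emph{Step 3: geometric decay.}
By \eqref{hyp}, $\kappa\Delta_j\le\mathcal S_t$ and $\kappa(\Delta_{j-1}+\Delta_j)\le2\mathcal S_t$. We apply Lemma \ref{Lflux} to \eqref{fluxid} and use $\sqrt{3ab}\le a+b$. This gives
\[
\kappa\,G_j\le G(w^{j-1})+G(w^j)=G_{j-1}-G_{j+1}.
\]
We now use Widman's hole-filling trick \cite{Widman}. Since $G_{j+1}\le G_j$,
\[
(1+\kappa)\,G_{j+1}\le G_{j-1}\qquad(3\le j\le p-1).
\]
It follows that $G_p\le2(1+\kappa)^{-(p-3)/2}$. As $|E_pw_0|^2\le2G_p$, the proposition is proved.
\end{proof}

\section{Convergence of the perturbed iteration}\label{conv}

Let $\gamma\in[3/2,2]$ and $\eps\in(0,1]$. If $X=Z+\eps^{1/\gamma}S$ with $Z$ independent of $S$, then
\begin{equation}\label{noise}
\E|\widehat L_I(q)|^2\le\min\Big(|I|^2,\frac{2|I|}{\eps|q|^\gamma}\Big),\qquad\text{and so}\qquad\E[V(I)]\le C\eps^{-1/\gamma}|I|^{2-1/\gamma}.
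\end{equation}
In particular such a process is admissible. Given a continuous process $Z$ with $Z_0=0$, define
\[
X^{(1)}:=Z+\eps^{1/\gamma}S,\qquad X^{(j+1)}:=\Phi_\eps(X^{(j)}).
\]
The iteration of Theorem \ref{T2} corresponds to $Z=\Phi(X)$. We approximate it by the lattice system of Section \ref{memory}, with boundary condition (B1) and
\[
\psi_n:=\eps\,n^{2\gamma/3-1}r^\gamma,\qquad z^n(t):=\lfloor n^{2/3}Z_{\lfloor t\rfloor/n}\rfloor.
\]
The function $r^\gamma=(2-2\cos\theta)^{\gamma/2}$ is the exponent of a subordinated simple random walk, so $\psi_n$ is a valid choice.

\begin{prop}\label{Pinv}
For each fixed $p$, $n^{-2/3}x_p(n\,\cdot)\to X^{(p)}$ in f.d.d. If $X^{(p)}$ and $\widetilde X^{(p)}$ correspond to two choices of $Z$, and $p\ge4$, their characteristic functions at times $t_b\le T$ differ by at most $2e^T(1+\eps)^{-(p-3)/4}$. The factor $e^T$ can be omitted if $\gamma=3/2$.
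\end{prop}

\begin{proof}
Since $n\psi_n(n^{-2/3}q)\to\eps|q|^\gamma$, each rescaled $s_j$ converges to $\eps^{1/\gamma}S$. This proves the first assertion for $p=1$. For every $j$, the process $x_j-s_j$ is independent of $s_j$. As in \eqref{noise}, the rescaled $x_j$ therefore satisfies
\[
\E|\widehat L^n_t(q)|^2\le\frac{2t}{n\psi_n(n^{-2/3}q)}\le\frac{Ct}{\eps|q|^\gamma}\qquad(0<|q|\le\pi n^{2/3}).
\]
So \eqref{tail} holds, and Lemma \ref{Lcont}(b) gives the first assertion by induction on $p$.

The inequality $u^{3/2}\le1+u^\gamma$ at $u=n^{2/3}r$ shows that $\eps r^{3/2}\le1/n+\psi_n$. Thus \eqref{hyp} holds with $\kappa=\eps$ and $\lambda=1/n$, and with $\lambda=0$ if $\gamma=3/2$. We apply Proposition \ref{Pmem} on $[0,nT]$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) and (ii). Let $X$ be admissible. For $p\ge2$, the increments of $\Phi(X^{(p-1)})$ have variance at most $C\eps^{-1/\gamma}|t-s|^{2-1/\gamma}$, by \eqref{noise}. Since $2-1/\gamma>1$, the sequence $(X^{(p)})$ is tight.

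The process $X^{(p+m)}$ is the $p$-th iterate of $X^{(m)}$. So Proposition \ref{Pinv} shows that the finite dimensional characteristic functions of $X^{(p)}$ form Cauchy sequences, whose limits do not depend on $X$. Hence $X^{(p)}$ converges in distribution to a process $\Xi_\eps$ whose law does not depend on $X$, and \eqref{rate} holds.

By \eqref{noise} and Lemma \ref{Lcont}(a), $\Xi_\eps$ is admissible and invariant in law under $\Phi_\eps$. Starting the iteration from any invariant process proves uniqueness. Starting it from $S$ shows that $\Xi_\eps$ has stationary increments, and that it is $2/3$-self-similar when $\gamma=3/2$.

(iii) Corollary \ref{Cfix} gives $\E[V(I)]\le C|I|^{4/3}$ for $\Xi_\eps$, uniformly in $\eps$. This implies tightness. Together with \eqref{L2}, it also implies \eqref{tail} along any sequence of values of $\eps$. By Lemma \ref{Lcont}(a), each limit point $\Xi$ as $\eps\to0$ solves \eqref{fix}, and it inherits self-similarity.

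Suppose that $\Xi_{\eta_m}\to\Xi$ with $\eta_m\to0$. Choose $\eps(p)$ among the $\eta_m$ so that $\eps(p)\to0$ and $p\,\eps(p)\to\infty$. By \eqref{rate}, $\Phi^{\,p}_{\eps(p)}(X)\to\Xi$ in f.d.d.

It remains to check tightness. For the first two iterates, \eqref{noise} bounds $|I|^{-4/3}\E[V(I)]$ by $C\eps(p)^{-2/3}=O(p^{2/3})$, uniformly in $I$. Every two further iterations apply the recursion \eqref{rec} to this bound. At step $p-1$ it is therefore bounded uniformly in $p$ and $I$, which gives tightness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Here $\gamma=3/2$ and $\psi_n=\psi$. Proposition \ref{Pmem} applies with $\kappa=\eps$ and $\lambda=0$, so its bound is uniform in time. The characteristic functions of $X^n$ are thus within $2(1+\eps)^{-(p-3)/4}$ of those of the rescaled system of $p$ levels with $z=0$. We let $n\to\infty$ and then $p\to\infty$, and we use Proposition \ref{Pinv} and Theorem \ref{T2}. This gives $X^n\to\Xi_\eps$ in f.d.d. Proposition \ref{Pmem} with $p=d_n+1$ gives the same conclusion for the circular lattice.

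For tightness, write a coordinate $x_{j+1}$ as the sum of three terms: $s_{j+1}$, a martingale with variance $t$, and $\int_0^t\xi_j(x_j(u))\dd u$. After rescaling, the first term converges to $\eps^{2/3}S$ and the second is negligible by Doob's inequality. It suffices to show that the increments of the third have second moment at most $C_\eps|t-s|^{4/3}$, uniformly in the dimension.

For the walk of infinite order, this second moment is $\iint_{[s,t]^2}\PP(x_j(u)=x_j(u'))\dd u\dd u'$. The integrand is at most $\frac1{2\pi}\int_{-\pi}^\pi e^{-|u-u'|\psi}\dd\theta\le C_\eps|u-u'|^{-2/3}$, as required.

For the circular lattice we use the classical resolvent argument \cite{KLO}. The environment process has generator $A-\mathcal S$, where $A=\sum_lA_l$ and $\mathcal S$ are given by \eqref{back} with $k=\lambda=0$. It is stationary, because this generator and its adjoint vanish on constants. Let $f=\xi_j(0)$ and $h=(1/t-A+\mathcal S)^{-1}f$. Then
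\[
\int_0^tf(\omega(u))\dd u=\frac1t\int_0^th(\omega(u))\dd u+h(\omega(0))-h(\omega(t))+M_t,
\]
where $M$ is a martingale with $\E[M_t^2]=2t\langle h,\mathcal Sh\rangle$. The second moment of the left hand side is thus at most $Ct\langle h,(1/t+\mathcal S)h\rangle$. Since $\langle h,(1/t+\mathcal S)h\rangle=\langle f,h\rangle$, the Cauchy--Schwarz inequality gives
\[
\langle h,(1/t+\mathcal S)h\rangle\le\langle f,(1/t+\mathcal S)^{-1}f\rangle\le\int_{-\pi}^\pi\frac{{\rm d}\theta/2\pi}{1/t+\psi(\theta)}\le C_\eps t^{1/3}.\qedhere
\]
\end{proof}

\section{The nearest neighbour walk of infinite order}\label{nn}

We now take $\eps=0$ and write $x=x_0$, $y=x_{-1}$. These two processes have the same law. Their increments are stationary. Indeed, each step of \eqref{walk} preserves this property, and on $[0,t]$ the process $x$ coincides with high probability with the one obtained by freezing a distant level at $0$.

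Let $\ell_t(a)$ be the time spent by $y$ at $a$ before time $t$, and let $R_t$ be the number of sites visited by $y$ up to time $t$. Set $V_t:=\sum_a\ell_t(a)^2$ and $v(t):=\E[V_t]$. We have
\begin{equation}\label{vt}
\E[x(t)^2]=t+v(t),\qquad v(t)=2\int_0^t(t-s)\PP(x(s)=0)\dd s,
\end{equation}
and, by a direct computation,
\begin{equation}\label{cf}
\E[e^{i\theta x(t)}\mid y]=e^{-t(1-\cos\theta)}\prod_a\cos(\ell_t(a)\sin\theta).
\end{equation}
The proof of \eqref{range} applies to $\sum_a\xi_{-1}(a)\ell_t(a)$, which has sub-Gaussian increments given $y$. Doob's inequality handles the remaining martingale part of $x$. Since $x$ and $y$ have the same law,
\begin{equation}\label{Rt}
\E[R_t]\le1+C\sqrt{t+v(t)}.
\end{equation}

We need an anti-concentration bound that allows for sites with a large local time. These are treated with H\"older's inequality, as in Esseen's method \cite{Esseen}. For $\delta\ge0$, set
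\[
J(s,\delta):=\int_{\delta\le|\theta|\le\pi}|\E\,e^{i\theta x(s)}|\dd\theta.
\]

\begin{lem}\label{LJ}
For $s\ge1$ and $\delta\ge0$,
\[
J(s,\delta)\le2\,\E\int_{|\eta|\ge\delta/2}e^{-\eta^2s^2/(8R_s)}\dd\eta+Cv(s)s^{-21/10}+Ce^{-s^{1/5}/4}.
\]
\end{lem}

\begin{proof}
By \eqref{cf}, the range $|\theta|\ge\pi/3$ contributes at most $2\pi e^{-s/2}$. For $|\theta|\le\pi/3$, put $\eta=\sin\theta$. Then ${\rm d}\theta\le2\dd\eta$, $|\eta|\ge|\theta|/2$ and $1-\cos\theta\ge\eta^2/2$. It remains to bound $2\E[Q]$, where
\[
Q:=\int_{|\eta|\ge\delta/2}e^{-s\eta^2/2}\prod_a|\cos(\ell_s(a)\eta)|\dd\eta.
\]
Call $a$ \emph{heavy} if $\ell_s(a)>s^{2/5}$, and \emph{light} otherwise.

Suppose first that $y$ spends at least time $s/2$ on light sites. Then $\sum_{a\text{ light}}\ell_s(a)^2\ge s^2/(4R_s)$. Since $\cos u\le e^{-u^2/2}$ for $|u|\le1$, the product in $Q$ is at most $e^{-\eta^2s^2/(8R_s)}$ when $|\eta|\le s^{-2/5}$. The other values of $\eta$ contribute at most $Ce^{-s^{1/5}/4}$.

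Otherwise $y$ spends more than time $s/2$ on heavy sites. Then $V_s\ge s^{7/5}/2$, and the number $m$ of heavy sites is at least $s^2/(4V_s)$. For $\ell>0$, summing over the periods of the cosine gives
\[
\int_\R e^{-s\eta^2/2}|\cos(\ell\eta)|^m\dd\eta\le\frac C{\sqrt m}\Big(\frac1\ell+\frac1{\sqrt s}\Big).
\]
H\"older's inequality over the heavy sites now yields
\[
Q\le Cm^{-1/2}s^{-2/5}\le C\sqrt{V_s}\,s^{-7/5}\le CV_s\,s^{-21/10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Fix $T\ge1$ and let $\bar v:=\sup_{1\le t\le T}t^{-4/3}v(t)$, which is finite because $v(t)\le t^2$. By \eqref{Rt}, $\E[R_s]\le C(1+\bar v)^{1/2}s^{2/3}$ for $1\le s\le T$. Lemma \ref{LJ} with $\delta=0$ gives
\[
\PP(x(s)=0)\le C(1+\bar v)^{1/4}s^{-2/3}+C\bar v\,s^{-2/3-1/10}\qquad(1\le s\le T).
\]
Inserting this in \eqref{vt}, we find
\[
t^{-4/3}v(t)\le C(1+\bar v)^{1/4}+C\bar v\,t^{-1/10}\qquad(1\le t\le T).
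\]
The last term is at most $\bar v/2$ for $t$ larger than a universal constant $t_0$. For $t\le t_0$ we use $v(t)\le t^2$. Hence $\bar v$ is bounded independently of $T$. It follows that $v(t)\le Ct^{4/3}$ for all $t\ge0$, and that $\E[R_t]\le Ct^{2/3}$ for $t\ge1$. Conversely, $V_t\ge t^2/R_t$ gives $v(t)\ge t^2/\E[R_t]\ge ct^{4/3}$ for $t\ge1$. With \eqref{vt}, this proves the bounds on $\E[x(t)^2]$.

The process $x$ is the sum of a martingale, which is negligible after rescaling, and a continuous process whose increments have second moment $v(|t-s|)$. Thus $(X^n)$ is tight, with continuous limit points.

We next check \eqref{tail}. Using $e^{-u}\le u^{-3/5}$ in Lemma \ref{LJ}, we obtain, for $s\ge1$ and $\delta>0$,
\[
J(s,\delta)\le C\delta^{-1/5}s^{-4/5}+Cs^{-2/3-1/10}.
\]
Also $J\le2\pi$ always. By stationarity of the increments,
\[
\E\int_{K\le|q|\le\pi n^{2/3}}|\widehat L^n_t(q)|^2\dd q\le2t\,n^{-1/3}\int_0^{nt}J(s,Kn^{-2/3})\dd s\le C_t\big(K^{-1/5}+n^{-1/10}\big).
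\]
So \eqref{tail} holds. Suppose that $X^n\to X$ along a subsequence. The rescaled $y$ has the same limit, and Lemma \ref{Lcont}(b) shows that $X^n\to\Phi(X)$ in f.d.d. Therefore $X$ solves \eqref{fix}.

Finally, $\sigma=r^2/2$ when $\psi=0$. The inequality $u^{3/2}\le1+u^2$ at $u=n^{1/2}r$ shows that \eqref{hyp} holds with $\kappa=n^{-1/4}/2$ and $\lambda=1/n$. By Proposition \ref{Pmem}, on the time interval $[0,nT]$, the characteristic functions of $x$ and of a coordinate of the circular lattice of dimension $d_n$ differ by at most
\[
2e^T\big(1+n^{-1/4}/2\big)^{-(d_n-2)/4}.
\]
This tends to $0$ when $d_n/n^{1/4}\to\infty$.
\end{proof}

\section{Conjecture for the unperturbed iteration}\label{open}

We have obtained solutions of \eqref{fix} in three ways: by averaging the laws of the $\Xi^{(p)}$, by letting the noise vanish, and by rescaling the nearest neighbour walk of infinite order. We expect these constructions to agree.

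\begin{conj}
Equation \eqref{fix} has a unique solution in law, and $\Xi^{(p)}$ converges to it.
\end{conj}

By Theorems \ref{T1}, \ref{T2} and \ref{T3}, uniqueness alone would imply the convergence of the averaged laws of the $\Xi^{(p)}$, of $\Xi_\eps$ as $\eps\to0$ for $\gamma=3/2$, and of the rescaled nearest neighbour walk. The estimates of Sections \ref{apriori} and \ref{nn} need no added noise. The rate in Proposition \ref{Pmem}, however, degenerates as $\kappa\to0$, because it uses only the dissipation produced by the symmetric part of the jumps. To remove the noise by this method, one would have to exploit the dissipation produced by the sceneries themselves.

\end{document}
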